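\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,a4wide,microtype,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hc}{\mathcal{H}^k_\infty}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ch}{ch}

\title[A short proof of a rectifiability lemma]{A short proof of the De Lellis--Fleschler rectifiability lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

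\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of De Lellis and Fleschler: a Souslin subset of $\R^n$ which is not $\HH^k$-$\sigma$-finite has a compact, purely $k$-unrectifiable subset of positive and finite $\HH^k$ measure. The argument needs no gauge functions, no Frostman lemma and no limits of measures. It rests on one property of the Hausdorff content taken modulo $\sigma$-finite sets, and it applies equally to $\sigma$-compact doubling metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

This note proves the following theorem of De Lellis and Fleschler \cite[Theorem 1.1]{DF} directly from the definitions. We write $\HH^k$ for the Hausdorff outer measure, without its normalizing constant, and call a set \emph{$\sigma$-finite} if it is a countable union of sets of finite $\HH^k$ measure. As in \cite[2.2.10]{Federer}, a \emph{Souslin} subset of a metric space $X$ is the projection of a closed subset of $X\times\N^\N$.

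\begin{theorem}\label{t:main}
Let $1\le k<n$ be integers. Every Souslin set $E\subset\R^n$ which is not $\sigma$-finite contains a compact set $F$ with $0<\HH^k(F)<\infty$ such that $\HH^k(F\cap\Gamma)=0$ whenever $\Gamma$ is a Lipschitz image of a subset of $\R^k$, and in particular whenever $\Gamma$ is a $k$-dimensional Lipschitz graph.
\end{theorem}

The set we construct also satisfies
\begin{equation}\label{e:growth}
\HH^k(F\cap B_r(x))\le Cr^k\qquad\text{for all $x$ and all $r>0$.}
\end{equation}
The theorem has the following consequence, which is used in \cite{DF} to bypass the covering arguments in the approach of Naber and Valtorta \cite{NV} to the rectifiability of singular sets.

\begin{corollary}
A Souslin set $E\subset\R^n$ is $k$-rectifiable as soon as all its compact subsets of finite $\HH^k$ measure are.
\end{corollary}

Indeed $E$ is $\sigma$-finite by the theorem. Being $\HH^k$-measurable, it is then a countable union of compact sets of finite measure, up to a null set.

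\begin{remark}\label{r:metric}
In Theorem \ref{t:main} one can replace $\R^n$ by any $\sigma$-compact doubling metric space. This extension is sketched in \cite{DF}, and we prove it at the end of the note.
\end{remark}

The planar case of Theorem \ref{t:main} goes back to Besicovitch \cite{Bes56}. For general $k$ and $n$ the only earlier proof we know is that of \cite{DF}.

\subsection{Comparison with the original proof}
The argument of \cite{DF} has five steps.
\begin{itemize}
\item[(i)] A theorem of Davies \cite{Dav56} and Sion--Sjerve \cite{SS} gives a compact subset of $E$ which is not $\sigma$-finite.
\item[(ii)] A theorem of Besicovitch \cite{Bes56} and Rogers \cite{Rog62} gives a gauge $h(r)=o(r^k)$ for which this subset is not $\HH^h$-$\sigma$-finite.
\item[(iii)] Frostman's lemma for the gauge $h$ gives a measure on it.
\item[(iv)] Repeated redistribution of the mass and a weak$^*$ limit give a $k$-dimensional Frostman measure whose support is sparse, hence purely unrectifiable.
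\item[(v)] Besicovitch's theorem on subsets of finite measure \cite{Bes52} gives $F$.
\end{itemize}
The theorems in (i), (ii) and (v) are quoted in \cite{DF} from the literature. The proof below quotes nothing. Steps (i)--(iv) are replaced by a single induction, based on Lemma \ref{l:key}. That lemma concerns the Hausdorff content modulo $\sigma$-finite sets. If in each small cube we keep only the best of $N$ subcubes, this quantity obviously drops by a factor of at most $N$. A stopping time argument shows that in the limit it does not drop at all, because the factor $N$ only enters the bound for the measure of sets which we are free to discard. Step (v) takes a few lines, since a minimal compact set of given content has finite measure.

\subsection{Ideas taken from earlier work}
Sparse sets, and the choice of one subcube per cube by pigeonholing, come from \cite{DF}. Dyadic contents, and the idea of deleting cubes while keeping the content large, are due to Besicovitch \cite{Bes52}. Lemma \ref{l:minimal} is a form of his theorem; Gruner and Reimann \cite{GR} have recently treated it in Cantor space by Baire category. We handle Souslin sets by bounding the coordinates in $\N^\N$ one at a time, which is the classical device of Davies \cite{Dav52} and Choquet \cite{Choquet}; see \cite[Section 2]{KR} for a version in Cantor space. Lemma \ref{l:key} takes the place which the increasing sets lemma (see \cite{Rogers}) has in that argument. This lemma, and its use to avoid (i)--(iv), are the contribution of the note.

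\section{Geometric preliminaries}

To avoid the boundaries of dyadic cubes we work with dyadic expansions. Let $b=2^n$ and $\Sigma=\{1,\dots,b\}^\N$. This is a compact metric space, in which two distinct sequences are at distance $2^{-l}$ if their longest common initial segment has length $l$. A \emph{cube of generation} $l\ge0$ is the set of all sequences with a given initial segment of length $l$, and $\QQ_l$ is the family of these cubes. Cubes are open and closed, and any two are nested or disjoint. For $Q\in\QQ_l$ we denote by $\ch(Q)$ the family of its $b$ children in $\QQ_{l+1}$, and we set $w(Q)=(\diam Q)^k=2^{-lk}$.

Numbering the $2^n$ dyadic children of a Euclidean cube identifies $\QQ_l$ with the closed dyadic subcubes of $[0,1]^n$ of side $2^{-l}$, and defines a surjection $\pi:\Sigma\to[0,1]^n$. It has two properties, the second with $M=3^n$:
\begin{itemize}
\item[(P1)] $\pi$ is Lipschitz;
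\item[(P2)] if $\diam D\le2^{-l}$, then $\pi^{-1}(D)$ meets at most $M$ cubes of $\QQ_l$.
\end{itemize}
Pushing covers forward by (P1) and pulling them back by (P2), we get
\begin{equation}\label{e:comparable}
C^{-1}\HH^k(A)\le\HH^k(\pi(A))\le C\HH^k(A)\qquad\text{for every $A\subset\Sigma$.}
\end{equation}

\begin{definition}
An \emph{$(l,j)$-sieve} is a union of cubes of $\QQ_{l+j}$, exactly one in each cube of $\QQ_l$. A set $K\subset\Sigma$ is \emph{sparse} if for every $j\ge1$ there is an $l$ such that $K$ lies in an $(l,j)$-sieve.
\end{definition}

\begin{proposition}\label{p:sparse}
If $K$ is sparse and $\Gamma$ is a Lipschitz image of a subset of $\R^k$, then $\HH^k(\pi(K)\cap\Gamma)=0$.
\end{proposition}

\begin{proof}
We may assume that the subset of $\R^k$ is bounded. Then $\Gamma$ is covered by at most $C2^{lk}$ sets of diameter at most $2^{-l}$, with $C$ independent of $l\geq 0$. So $\pi^{-1}(\Gamma)$ meets at most $CM2^{lk}$ cubes of $\QQ_l$. If $K$ lies in an $(l,j)$-sieve, the same number of cubes of $\QQ_{l+j}$ covers $K\cap\pi^{-1}(\Gamma)$, whence
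\[
\HH^k_{2^{-j}}(K\cap\pi^{-1}(\Gamma))\le CM2^{lk}\,2^{-(l+j)k}=CM2^{-jk}.
\]
Let $j\to\infty$ and apply \eqref{e:comparable}.
\end{proof}

\section{Hausdorff contents}

A subset of $\Sigma$ with at least two points lies in a cube of the same diameter, so Hausdorff measures and contents in $\Sigma$ can be computed with covers by cubes. In particular $\Hc(A)$ is the infimum of $\sum_i w(Q_i)$ over all covers of $A$ by cubes $Q_i$. For every set $A\subset\Sigma$, every cube $Q$ and all compact sets $K_1\supset K_2\supset\cdots$ we have the standard identities
\begin{align}
\Hc(A\cap Q)&=\min\Big\{w(Q),\sum_{R\in\ch(Q)}\Hc(A\cap R)\Big\},\label{e:recursion}\\
\HH^k(A)&=\lim_{m\to\infty}\sum_{R\in\QQ_m}\Hc(A\cap R),\label{e:measure}\\
\Hc\Big(\bigcap_iK_i\Big)&=\lim_{i\to\infty}\Hc(K_i).\label{e:compact}
\end{align}
The first holds because a cover of $A\cap Q$ either uses a cube containing $Q$ or splits among the children of $Q$. The sum in the second equals $\HH^k_{2^{-m}}(A)$. The third holds because cubes are open, so that a cover of the intersection already covers some $K_i$.

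We need two lemmas. The first produces sets of finite measure.

\begin{lemma}\label{l:minimal}
Every compact $K\subset\Sigma$ has a compact subset $L$ such that $\HH^k(L)=\Hc(K)$ and $\HH^k(L\cap Q)\le w(Q)$ for every cube $Q$.
\end{lemma}

\begin{proof}
List all the cubes in a sequence. Starting from $K$, delete each cube in turn from the current set, unless this lowers its content. By \eqref{e:compact}, the compact set $L$ which remains has $\Hc(L)=\Hc(K)$. A cube $P$ which meets $L$ was not deleted, and therefore $\Hc(L\setminus P)<\Hc(L)$.

Suppose that $\sum_{R\in\ch(Q)}\Hc(L\cap R)>w(Q)$ for some cube $Q$. Removing a cube $P\subsetneq Q$ from $L$ lowers this sum by at most $w(P)$. Choose $P$ meeting $L$ and so small that the inequality persists. By \eqref{e:recursion}, $L$ and $L\setminus P$ have the same content in $Q$, namely $w(Q)$. They coincide outside $Q$, so applying \eqref{e:recursion} to the successive ancestors of $Q$ gives $\Hc(L\setminus P)=\Hc(L)$, a contradiction.

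Hence $\Hc(L\cap Q)=\sum_{R\in\ch(Q)}\Hc(L\cap R)$ for every $Q$. By \eqref{e:measure} this gives $\HH^k(L\cap Q)=\Hc(L\cap Q)$ for every $Q$, and both claims follow.
\end{proof}

The second lemma says that \eqref{e:recursion} and a weak form of \eqref{e:measure} survive when $\sigma$-finite sets are ignored.

\begin{definition}
The \emph{reduced content} of a set $A\subset\Sigma$ is
\[
c(A)=\inf\{\Hc(A\setminus S): S\subset\Sigma\text{ is $\sigma$-finite}\}.
\]
\end{definition}

Clearly $c$ is monotone and subadditive, and $c\le\Hc$.

\begin{lemma}\label{l:reduced}
Let $A\subset\Sigma$ be any set.
\begin{itemize}
\item[(a)] $c(A\cap Q)=\min\big\{w(Q),\sum_{R\in\ch(Q)}c(A\cap R)\big\}$ for every cube $Q$.
\item[(b)] If $\sup_m\sum_{Q\in\QQ_m}c(A\cap Q)<\infty$, and in particular if $c(A)=0$, then $A$ is $\sigma$-finite.
\end{itemize}
\end{lemma}

\begin{proof}
For each cube $Q$ take a minimizing sequence of $\sigma$-finite sets in the definition of $c(A\cap Q)$. The union $S$ of all these countably many sets is $\sigma$-finite, and $c(A\cap Q)=\Hc((A\setminus S)\cap Q)$ for every $Q$. Now apply \eqref{e:recursion} and \eqref{e:measure} to $A\setminus S$.
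\end{proof}

\section{Proof of Theorem \ref{t:main}}

After intersecting $E$ with a suitable unit cube and translating, we may assume that $E\subset[0,1]^n$. By \eqref{e:comparable} the set $\pi^{-1}(E)$ is not $\sigma$-finite, so by Lemma \ref{l:reduced}(b) we can fix $t$ with $0<t<c(\pi^{-1}(E))$. Since $E$ is Souslin and $\pi$ is continuous, $\pi^{-1}(E)=p(Z_0)$, where $Z_0\subset\Sigma\times\N^\N$ is closed and $p(x,\alpha)=x$. We will shrink $Z_0$ by means of the following lemma.

\begin{lemma}\label{l:key}
Let $A_1\subset A_2\subset\cdots$ be subsets of $\Sigma$ with union $A$, and let $j\ge1$. Then there are $(l,j)$-sieves $T_l$, $l\geq 1$, such that
\[
\liminf_{l\to\infty}c(A_l\cap T_l)\ge c(A).
\]
\end{lemma}

Granting the lemma, we define sets $Z_0\supset Z_1\supset\cdots$ with $c(p(Z_j))>t$. Given $Z_{j-1}$, the sets $A_l=p(\{(x,\alpha)\in Z_{j-1}:\alpha_j\le l\})$ increase to $p(Z_{j-1})$. So there are an integer $l_j$ and an $(l_j,j)$-sieve $T^j$ with $c(A_{l_j}\cap T^j)>t$, and we take
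\[
Z_j=\{(x,\alpha)\in Z_{j-1}:\ \alpha_j\le l_j,\ x\in T^j\},
\]
whose projection is $A_{l_j}\cap T^j$.

Consider the compact set $K=\bigcap_j\overline{p(Z_j)}$. It is sparse, because each $T^j$ is closed, and $\Hc(K)\ge t$ by \eqref{e:compact}. Moreover $K\subset\pi^{-1}(E)$. Indeed, given $x\in K$, pick $(x^j,\alpha^j)\in Z_j$ with $x^j\to x$. Since $\alpha^j_i\le l_i$ for $j\ge i$, a subsequence of $(\alpha^j)$ converges to some $\alpha\in\N^\N$, and $(x,\alpha)\in Z_0$ because $Z_0$ is closed.

Let $L\subset K$ be given by Lemma \ref{l:minimal}, so that $t\le\HH^k(L)\le1$. Then $F=\pi(L)$ is a compact subset of $E$. It has positive and finite measure by \eqref{e:comparable}, and it is purely $k$-unrectifiable by Proposition \ref{p:sparse}. This proves Theorem \ref{t:main}. The bound \eqref{e:growth} follows from $\HH^k(L\cap Q)\le w(Q)$, (P2) and \eqref{e:comparable}.

\begin{proof}[Proof of Lemma \ref{l:key}]
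Each $Q\in\QQ_l$ contains $N=b^j$ cubes $Q'\in\QQ_{l+j}$. Choose one which maximizes $c(A_l\cap Q')$, and let $T_l$ be the union of the chosen cubes. By subadditivity,
\[
c(A_l\cap Q)\le N\,c(A_l\cap T_l\cap Q)
\]
for every $Q\in\QQ_l$. By Lemma \ref{l:reduced}(a) this inequality passes from the children of a cube to the cube itself, so it holds for all cubes of generation at most $l$. Define
\[
u(Q)=\liminf_{l\to\infty}c(A_l\cap T_l\cap Q)\le w(Q).
\]
We must show that $c(A)\le u(\Sigma)$. Since the sets $A_l$ increase, we have
\begin{equation}\label{e:lossy}
c(A_i\cap Q)\le Nu(Q)\qquad\text{for every $i$ and every cube $Q$.}
\end{equation}
Call $Q$ \emph{full} if $u(Q)=w(Q)$. Taking lower limits in Lemma \ref{l:reduced}(a) gives
\begin{equation}\label{e:super}
\sum_{R\in\ch(Q)}u(R)\le u(Q)\qquad\text{if $Q$ is not full.}
\end{equation}

We now subdivide $\Sigma$ and stop at the full cubes. That is, we set $\PP_0=\{\Sigma\}$ and obtain the partition $\PP_{m+1}$ from $\PP_m$ by replacing each cube which is not full with its children. By \eqref{e:super},
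\begin{equation}\label{e:partition}
\sum_{Q\in\PP_m}u(Q)\le u(\Sigma)\le1\qquad\text{for every $m$.}
\end{equation}
Let $U$ be the union of the full cubes which occur in these partitions. Any finitely many of them belong to a common $\PP_m$, so \eqref{e:partition} gives $\Hc(U)\le u(\Sigma)$. On the other hand, a cube of $\QQ_m$ which is not contained in $U$ belongs to $\PP_m$. Hence \eqref{e:lossy} and \eqref{e:partition} give
\[
\sum_{Q\in\QQ_m}c((A_i\setminus U)\cap Q)\le N\sum_{Q\in\PP_m}u(Q)\le N\qquad\text{for all $i$ and $m$.}
\]
By Lemma \ref{l:reduced}(b) each $A_i\setminus U$ is $\sigma$-finite, and so is their union $A\setminus U$. Therefore $c(A)\le\Hc(U)\le u(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Remark \ref{r:metric}]
We may assume that $E$ lies in a compact doubling space $(X,d)$ of diameter less than $1$. The proof above works for any $b\ge2$ and any map $\pi$ from a closed subset of $\Sigma$ onto $X$ which satisfies (P1) and (P2). The usual tree of nets (cf.\ \cite{Christ}) provides such a map, as follows.

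For $l\ge0$ let $X_l$ be a maximal subset of $X$ with mutual distances at least $2^{-l}$; thus $X_0$ is a single point. Give each point of $X_{l+1}$ a parent in $X_l$ at distance less than $2^{-l}$. By the doubling property there is a $b\ge2$ such that every point of every $X_l$ has at most $b$ children. Numbering the children identifies the infinite lines of descent $(x_0,x_1,\dots)$ with the points of a closed subset of $\Sigma$. Let $\pi$ send such a line to its limit, which is within $2^{1-l}$ of $x_l$. This bound gives (P1). It also gives (P2), because by doubling only boundedly many points of $X_l$ lie within $2^{1-l}$ of a set of diameter at most $2^{-l}$. Finally, for $x\in X$ the sets $\{y\in X_l:d(x,y)\le2^{1-l}\}$ are finite and nonempty, and each contains the parents of the points of the next. By K\H{o}nig's lemma some line of descent runs through all of them, and $\pi$ sends it to $x$.
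\end{proof}

\end{document}
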